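\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Vector-Valued \\ Almost Sure Invariance Principle \\ for Hyperbolic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne and Nicol showed that Birkhoff sums of $\R^d$-valued H\"older
observables stay almost surely close to a Brownian motion whenever the system
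has a Young tower with return time in $L^p$, $p>2$. We give a short elementary
proof, which improves their error exponents for every $p$ and $d$.

The idea is to add a telescoping Gaussian noise to the block sums. The
perturbed sums can then be coupled with their Brownian counterparts so that
the two sequences are eventually equal.
\end{abstract}

\section{Introduction}

An almost sure invariance principle (ASIP) couples a sequence of partial sums
with a Brownian motion so closely that limit laws pass from one to the other.
For scalar sums the classical tool is the Skorokhod embedding, which has no
adequate substitute in higher dimensions. The ASIP for $\R^d$-valued
observables of uniformly and nonuniformly hyperbolic systems is due to
Melbourne \& Nicol~\cite{MN}.

This paper gives a simpler proof of their theorem. Beyond textbook
probability, the only result that the proof quotes is exponential convergence
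for the unperturbed transfer operator of a Gibbs-Markov map.

\subsection{Statement of the main results}

\begin{defn}
Let $S_N$ be random vectors in $\R^d$. We write
$S_N=W(N)+O(N^\beta)$ a.e.\ if some enlargement of the probability space
carries a $d$-dimensional Brownian motion $W$ for which this estimate holds
almost surely. The covariance of $W$ may be singular and the implied constant
may be random. The same notation is used in continuous time.
\end{defn}

\paragraph{Axiom~A diffeomorphisms and flows}
We start with the uniformly hyperbolic case.

\begin{thm}\label{thm-A}
Let $X$ be a nontrivial hyperbolic basic set for a diffeomorphism $f$, equipped
with the equilibrium measure of a H\"older potential. If $\phi:X\to\R^d$ is
H\"older with mean zero, then for each $\epsilon>0$,
\[
\textstyle\sum_{n<N}\phi\circ f^n=W(N)+O(N^{\frac13+\epsilon})\enspace\text{a.e.}
\]
The same is true of $\int_0^T\phi\circ f_t\,dt$ when $X$ is a nontrivial
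hyperbolic basic set for a flow $f_t$.
\end{thm}

\paragraph{Nonuniformly hyperbolic systems}
The next result is the main theorem. Its hypotheses are written out in
Section~\ref{sec-NUH}.

\begin{thm}\label{thm-NUH}
Let $f:M\to M$ be nonuniformly hyperbolic in the sense of
Young~\cite{Young98,Young99}, with SRB measure $m$ and return time $R\in L^p$,
$p>2$. Let $\phi:M\to\R^d$ be H\"older with $\int\phi\,dm=0$, and put
$S_N=\sum_{n<N}\phi\circ f^n$. Then for each $\epsilon>0$,
\[
S_N=W(N)+O(N^{\beta+\epsilon})\enspace\text{a.e.},\qquad
\beta=\max\{\tfrac1p,\tfrac13\}.
\]
This holds under $m$, and under any probability measure that is absolutely
continuous with respect to $m$.
\end{thm}

\begin{cor}\label{cor-flow}
Let $f_t$ be a suspension flow over such a map, with bounded H\"older roof
function. If $\psi$ is a mean zero H\"older observable with values in $\R^d$,
then $\int_0^T\psi\circ f_t\,dt=W(T)+O(T^{\beta+\epsilon})$ a.e.\ for each
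$\epsilon>0$.
\end{cor}

\begin{rmk}
(a) The exponents in~\cite{MN} are $(\frac1p+2d+3)/(4d+7)$ in general and
$\max\{\frac1{2p}+\frac14,\frac38\}$ for $d=1$. Both exceed
$\max\{\frac1p,\frac13\}$ for all $p>2$.
\\[.75ex]
(b) By keeping one more term in a Taylor expansion, we can replace $\frac13$
by $\frac14$ in all the results of this section. This is done in
Appendix~\ref{sec-quarter}. It also recovers the exponent $\frac14$ for scalar
observables of Axiom~A systems, which \cite{MN} quotes from~\cite{FMT}.
\end{rmk}

\paragraph{Application to Lorentz gases}
The following result appears in~\cite{MN} with exponent $\frac7{15}$.

\begin{thm}\label{thm-lorentz}
Let $q(T)$ be the position of the particle in a planar periodic Lorentz gas
with finite horizon, started from Liouville measure. For each $\epsilon>0$ we
have $q(T)=W(T)+O(T^{\frac13+\epsilon})$ a.e., and the covariance of $W$ is
nonsingular.
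\end{thm}

\subsection{Earlier proofs and the present one}

The proof in~\cite{MN} separates long blocks by short ones and applies the
approximation theorem of Berkes \& Philipp~\cite{BP}. It uses mixing
inequalities, Burkholder's inequality, the G\'al-Koksma strong law and spectral
perturbation theory. The exponent for $d=1$ requires a second proof, by
Skorokhod embedding. The passage from the invariant measure of the induced map
to $m$ was supplied later by Korepanov~\cite{Korepanov}.

Gou\"ezel~\cite{Gouezel} obtained the exponent $p/(4p-4)$ for Gibbs-Markov maps
and many other systems. He decouples the blocks with a hierarchy of gaps and
then invokes Zaitsev's strong approximation theorem for independent vectors.
Cuny, Dedecker \& Merlev\`ede~\cite{CDM} obtained the error $N^{1/p}$, up to
logarithms, for $\R^d$-valued martingales and reverse martingales with
$2<p\le3$. Their argument goes through nearly optimal Wasserstein rates in the
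central limit theorem, and their result is the closest precedent for our
Theorem~\ref{thm-ASIP}. Exponents below $\frac14$ are obtained by deeper
methods in~\cite{CDKM} for $d=1$, and in a recent preprint of Li \&
Wu~\cite{LiWu} for all $d$. Thus our contribution is the proof and not the
exponent.

The method is as follows. Let $B_j$ be the sum over the $j$th block of time and
let $Z_j$ be the corresponding Brownian increment. If we smooth $B_j$ and $Z_j$
by a Gaussian as large as they are, then a crude estimate of characteristic
functions makes their laws close in total variation. Independent noises of this
size would add up to $N^{1/2}$ and ruin the approximation. We therefore add
$G_{j-1}-G_j$, where $(G_j)$ is an independent copy of $(Z_j)$. This noise
telescopes. It still smooths each block, because $G_j+Z_j$ is independent of
$G_j-Z_j$. The argument needs no gaps between blocks, no maximal inequality for
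the sums, no spectral perturbation theorem and no earlier strong approximation
theorem.

We do not know of a previous use of this device, although Li \& Wu~\cite{LiWu}
also smooth one block by the Gaussian increments of others, within a multiscale
recursion. The remaining ideas are known. Smoothing before comparing densities
occurs in~\cite{BP,Gouezel}. Replacing terms one at a time is Lindeberg's
method; see~\cite{Sakhanenko} for its use in invariance principles.
Lemma~\ref{lem-couple} is due to Goldstein~\cite{Goldstein}. The martingale
decomposition is Gordin's~\cite{Gordin}, and it is applied a second time to the
square, as in~\cite{KKM}, to form a perturbed test function. The reductions in
Section~\ref{sec-app} follow Sinai and Bowen~\cite{Sinai,Bowen} and
\cite{MT,MN05}. We prove all of these steps in the form needed.

Section~\ref{sec-ASIP} contains the probabilistic argument, and
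Section~\ref{sec-GM} applies it to Gibbs-Markov maps. The results stated above
are deduced in Section~\ref{sec-app}. Throughout, $a\ll b$ means $a=O(b)$, and
time starts at $n=0$.

\section{A vector-valued ASIP for reverse martingales}\label{sec-ASIP}

\subsection{Statement of the ASIP}

Let $\cF_0\supset\cF_1\supset\cdots$ be $\sigma$-fields, let $X_n$ be an
$\cF_n$-measurable random vector in $\R^d$, and put $S_N=\sum_{n<N}X_n$. Fix
$p\in(2,3]$. Suppose that there is a constant $C$ such that, for all $n\ge0$,
$b\ge1$ and $t\in\R^d$, almost surely
\begin{gather}
E(X_n|\cF_{n+1})=0,\qquad E(|X_n|^p\,|\cF_{n+1})\le C,\label{eq-mart}\\
\bigl|E\bigl(e^{i\langle t,S_{n+b}-S_n\rangle}\big|\cF_{n+b}\bigr)
-e^{-b|t|^2/2}\bigr|\le C(|t|^2+b|t|^p).\label{eq-CLT}
\end{gather}

\begin{thm}\label{thm-ASIP}
Under \eqref{eq-mart} and \eqref{eq-CLT}, for each $\epsilon>0$ we have
$S_N=W(N)+O(N^{\frac1p+\epsilon})$ a.e., where $W$ is a standard Brownian motion.
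\end{thm}

\subsection{Preliminaries}

Every Brownian motion satisfies, almost surely,
\begin{equation}\label{eq-BM}
|W(t)-W(t')|\ll(1+t-t')^{1/2}\log t\qquad(0\le t'\le t,\ t\ge2).
\end{equation}
Indeed, its oscillation on $[k,n]$ exceeds $(n-k)^{1/2}\log n$ with probability
$O(e^{-c\log^2n})$, and this is summable over integers $0\le k<n$.

We use the following consequence of disintegration without further mention.
Given a random element $Y$, and a law on a product of two Polish spaces whose
first marginal is the law of $Y$, we can enlarge the probability space to carry
$Y'$ such that $(Y,Y')$ has that law.

Write $\TV(Y,Y')=\sup_A|P(Y\in A)-P(Y'\in A)|$ for the total variation distance.

\begin{lemma}[Goldstein]\label{lem-couple}
Let $(Y_j)$ and $(Y_j')$ be random sequences in $\R^d$ such that
$\TV\bigl((Y_j)_{j\ge J},(Y'_j)_{j\ge J}\bigr)\to0$ as $J\to\infty$. Then they
can be coupled so that, almost surely, $Y_j=Y'_j$ for all large $j$.
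\end{lemma}

\begin{proof}
Let $P_0,P_0'$ be the two laws and let $T$ be the shift on sequences. Given
measures $P_J,P_J'$, define a measure $\pi_J$ on pairs of sequences as follows.
Choose a common tail according to the minimum of the measures $T^J_*P_J$ and
$T^J_*P_J'$. Complete it to two sequences, independently, using the conditional
laws of $P_J$ and $P_J'$ given that tail. The marginals of $\pi_J$ are at most
$P_J$ and $P'_J$. Subtract them to obtain $P_{J+1}$ and $P'_{J+1}$.

The two measures subtracted at any step $K\le J$ have the same image under
$T^J$. Hence $T^J_*P_{J+1}$ and $T^J_*P'_{J+1}$ are the positive and negative
parts of $T^J_*(P_0-P_0')$. Their masses tend to zero, so $\sum_J\pi_J$ has
marginals $P_0$ and $P_0'$. This is the required coupling.
\end{proof}

\subsection{The blocks}

Fix $Q>2/(p-2)$. Set
\[
b_j=\lceil j^Q\rceil,\qquad n_j=b_1+\dots+b_j,\qquad B_j=S_{n_j}-S_{n_{j-1}},
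\]
with $n_0=0$. By the choice of $Q$, there exists $\kappa\in(0,1)$ such that
\begin{equation}\label{eq-sum}
\textstyle\sum_j\bigl(b_j^{1-p/2}\bigr)^\kappa<\infty.
\end{equation}
Take two independent standard Brownian motions, jointly independent of $\cF_0$.
Let $Z_j$ and $G_j$ be their respective increments over $[n_{j-1},n_j]$, and put
$G_0=0$.

\begin{lemma}\label{lem-one}
There are constants $\epsilon_j$ with $\sum_j\epsilon_j<\infty$ such that the
following holds for $j\ge2$. If $V\sim N(0,\frac12b_{j-1}I)$ is independent of
$(\cF_0,Z_j)$, then the conditional law of $B_j+V$ given $\cF_{n_j}$ is almost
surely within total variation distance $\epsilon_j$ of the law of $Z_j+V$.
\end{lemma}

\begin{proof}
Divide both vectors by $b_j^{1/2}$, and let $\rho$ and $\rho'$ be the resulting
densities, so that $\rho'$ is Gaussian with covariance between $I$ and
$\frac32I$. The ratio $b_{j-1}/b_j$ is bounded below. Hence \eqref{eq-CLT} with
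$t=b_j^{-1/2}u$ shows that the Fourier transforms of $\rho$ and $\rho'$ differ
by at most
\[
Cb_j^{1-p/2}(|u|^2+|u|^p)e^{-c|u|^2},
\]
where $c>0$ does not depend on $j$. By continuity this holds almost surely for
all $u$ at once. Fourier inversion gives
$|\rho-\rho'|\le\delta_j=C'b_j^{1-p/2}$. The total variation distance is
therefore
\[
\int(\rho'-\rho)^+\le\int\min\{\delta_j,\rho'\}
\le\delta_j^\kappa\int(\rho')^{1-\kappa}\ll\delta_j^\kappa,
\]
which is summable by~\eqref{eq-sum}.
\end{proof}

\begin{lemma}\label{lem-osc}
Almost surely, $|S_N-S_{n_{j-1}}|\ll b_j^{1/2}\log N$ for $n_{j-1}<N\le n_j$,
$j\ge2$.
\end{lemma}

\begin{proof}
Let $e$ be a coordinate vector or its negative. For $n_{j-1}\le n<n_j$, put
$\xi_n=b_j^{-1/2}\langle e,X_n\rangle$ and $\xi_n'=\min\{\xi_n,1\}$. Since
$\sum_nP(\xi_n>1)\ll\sum_jb_j^{1-p/2}<\infty$, almost surely $\xi_n=\xi_n'$ for
all large $n$.

For all real $x$ we have $\exp(\min\{x,1\})\le1+x+x^2$. So \eqref{eq-mart}
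gives $E(\exp\xi'_n|\cF_{n+1})\le1+C/b_j$, and successive conditioning yields
$E\exp\bigl(\sum_{n_{j-1}\le n<N}\xi_n'\bigr)\le\exp C$. Thus this sum exceeds
$2\log N$ with probability $O(N^{-2})$. Apply the Borel-Cantelli lemma for each
of the $2d$ choices of $e$.
\end{proof}

\subsection{Approximation result}

Add the same telescoping noise to both sequences of blocks:
\[
Y_j=B_j+G_{j-1}-G_j,\qquad Y_j'=Z_j+G_{j-1}-G_j.
\]

\begin{prop}\label{prop-swap}
$\TV\bigl((Y_j)_{j\ge J},(Y'_j)_{j\ge J}\bigr)\le\sum_{k\ge J}\epsilon_k$ for all
$J\ge2$.
\end{prop}

\begin{proof}
Consider the sequences $Y^{(k)}=(Y_1',\dots,Y_{k-1}',Y_k,Y_{k+1},\dots)$. Fix
$k\ge2$ and put
\[
U=\tfrac12(G_{k-1}-Z_{k-1}),\qquad V=\tfrac12(G_{k-1}+Z_{k-1}).
\]
These vectors are independent, each with law $N(0,\frac12b_{k-1}I)$. Let $\cG$
be generated by $\cF_{n_k}$ and the Gaussian vectors $U$, $Z_j$ ($j<k-1$) and
$G_j$ ($j\ne k-1$).

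The sequences $Y^{(k)}$ and $Y^{(k+1)}$ differ only in their $k$th entries. All
the other entries are $\cG$-measurable, including $Y'_{k-1}=G_{k-2}-2U$. The
$k$th entries are
\[
(B_k+V)+(U-G_k)\qquad\text{and}\qquad(Z_k+V)+(U-G_k),
\]
where $U-G_k$ is $\cG$-measurable. The Gaussian generators of $\cG$ are jointly
independent of $(\cF_0,V,Z_k)$. Hence the conditional laws of $B_k+V$ and
$Z_k+V$ given $\cG$ are the two laws compared in Lemma~\ref{lem-one}. It follows
that $\TV(Y^{(k)},Y^{(k+1)})\le\epsilon_k$.

Comparing entries $J,\dots,K$ of $Y^{(J)}$ and $Y^{(K+1)}$, we obtain
\[
\textstyle\TV\bigl((Y_j)_{J\le j\le K},(Y'_j)_{J\le j\le K}\bigr)
\le\sum_{k\ge J}\epsilon_k
\]
for every $K\ge J$. The bound extends from cylinder sets to all Borel sets by the
monotone class theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ASIP}}

By Proposition~\ref{prop-swap} and Lemma~\ref{lem-couple}, we can enlarge the
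space to carry a copy of $(Y_j')$ that eventually agrees with $(Y_j)$, together
with the two Brownian motions from which this copy is built. Call the first of
them $W$, and let $G_j^*$ be the increments of the second. Summing over
$j\le J$ gives
\[
S_{n_J}-G_J=W(n_J)-G_J^*+O(1)\enspace\text{a.e.}
\]
Let $n_J<N\le n_{J+1}$. Estimate $G_J$, $G_J^*$ and $W(N)-W(n_J)$
by~\eqref{eq-BM}, and $S_N-S_{n_J}$ by Lemma~\ref{lem-osc}. Since
$J^{Q+1}\ll N$, we get
\[
|S_N-W(N)|\ll b_{J+1}^{1/2}\log N\ll N^{Q/(2Q+2)}\log N\enspace\text{a.e.}
\]
The exponent tends to $1/p$ as $Q$ decreases to $2/(p-2)$. \qed

\section{ASIP for Gibbs-Markov maps}\label{sec-GM}

\subsection{Gibbs-Markov maps and their observables}

Let $F$ preserve a probability measure $\mu$ on $\Lambda$. Let $\mathcal A$ be
an at most countable partition into sets of positive measure, whose preimages
under the iterates of $F$ separate points and generate the $\sigma$-field
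$\mathcal M$. The separation time $s(x,y)$ is the least $n\ge0$ for which $F^nx$
and $F^ny$ lie in different elements of $\mathcal A$.

We call $F$ a (full branch) \emph{Gibbs-Markov map} if it sends each
$a\in\mathcal A$ bijectively onto $\Lambda$, modulo null sets, and there are
$C>0$ and $\theta\in(0,1)$ such that $g=d\mu/d(\mu\circ F)$ satisfies
\[
|\log g(x)-\log g(y)|\le C\theta^{s(x,y)}\qquad(x,y\in a,\ a\in\mathcal A).
\]
This condition persists if $\theta$ is increased.

Let $\|v\|$ be the sum of the supremum norm of $v$ and its Lipschitz constant
for the metric $\theta^{s(x,y)}$. Let $\|v\|_a$ be the same norm for $v|_a$.
Write $v\in\cB^p$ if $\sum_a\mu(a)\|v\|_a^p<\infty$.

The transfer operator is $Lv(y)=\sum_ag(y_a)v(y_a)$, where $y_a$ is the preimage
of $y$ in $a$. With $\cF_n=F^{-n}\mathcal M$, it satisfies
\begin{equation}\label{eq-cond}
E(v\circ F^n|\cF_{n+b})=(L^bv)\circ F^{n+b}.
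\end{equation}
The distortion bound gives $g(y_a)\le C\mu(a)$ and
$|g(x_a)-g(y_a)|\le C\mu(a)\theta^{s(x,y)}$. Hence
$\|Lv\|\le C\sum_a\mu(a)\|v\|_a$, and $L|v|^p$ is bounded when $v\in\cB^p$.

We quote the classical fact~\cite[Theorem~1.6]{AD} that there are $C>0$ and
$\tau\in(0,1)$ such that
\begin{equation}\label{eq-gap}
\textstyle\|L^nv-\int v\,d\mu\|\le C\tau^n\|v\|
\quad\text{for all Lipschitz $v$ and all $n\ge0$.}
\end{equation}
For $v\in\cB^1$ we may therefore define
$\Gamma v=\sum_{n\ge1}(L^nv-\int v\,d\mu)$, and
\begin{equation}\label{eq-Gamma}
\textstyle\|\Gamma v\|\le C\sum_a\mu(a)\|v\|_a,\qquad
L(v+\Gamma v)=\int v\,d\mu+\Gamma v.
\end{equation}

\subsection{The characteristic function}

\begin{lemma}\label{lem-char}
Let $2<p\le3$. Suppose that $\Psi:\Lambda\to\R^d$ lies in $\cB^p$, with
$L\Psi=0$ and $\int\Psi\Psi^T\,d\mu=I$. Then $X_n=\Psi\circ F^n$ satisfies
\eqref{eq-mart} and~\eqref{eq-CLT}.
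\end{lemma}

\begin{proof}
Condition~\eqref{eq-mart} follows from~\eqref{eq-cond}. For~\eqref{eq-CLT} we
may assume that $|t|\le1$. Put
\[
\psi=\langle t,\Psi\rangle,\qquad L_tv=L(e^{i\psi}v),\qquad\lambda=e^{-|t|^2/2}.
\]
By~\eqref{eq-cond}, the conditional expectation in~\eqref{eq-CLT} equals
$(L_t^b1)\circ F^{n+b}$.

We write down an approximate eigenfunction of $L_t$. Let $h=\Gamma(\psi^2)$ and
$v=1-\frac12h$. Then $\|h\|\ll|t|^2$, and Taylor's formula gives, pointwise,
\[
e^{i\psi}v=1+i\psi-\tfrac12(\psi^2+h)+O\bigl(|t|^p(1+|\Psi|^p)\bigr).
\]
Now $L\psi=0$, $L|\Psi|^p$ is bounded, and $L(\psi^2+h)=|t|^2+h$
by~\eqref{eq-Gamma}. So, uniformly on $\Lambda$,
\[
L_tv=v-\tfrac12|t|^2+O(|t|^p)=\lambda v+O(|t|^p).
\]
Since $|\lambda|\le1$ and $L_t$ does not increase the supremum norm, iteration
gives $|L_t^bv-\lambda^bv|_\infty\ll b|t|^p$. Replacing $v$ by $1$ costs
$O(|t|^2)$.
\end{proof}

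\subsection{Statement and proof of the ASIP}

\begin{thm}\label{thm-GM}
Let $F$ be Gibbs-Markov, and let $\Phi:\Lambda\to\R^d$ lie in $\cB^p$, $p>2$,
with $\int\Phi\,d\mu=0$. Let $\nu$ be a probability measure absolutely
continuous with respect to $\mu$. Then under $\nu$, for each $\epsilon>0$,
\[
\textstyle\sum_{n<N}\Phi\circ F^n=W(N)+O(N^{\beta+\epsilon})\enspace\text{a.e.},
\qquad\beta=\max\{\frac1p,\frac13\}.
\]
\end{thm}

\begin{proof}
Decreasing $p$, we may assume that $p\le3$. Set
$\Psi=\Phi+\Gamma\Phi-(\Gamma\Phi)\circ F$. By~\eqref{eq-Gamma}, $\Psi\in\cB^p$
and $L\Psi=0$, and the partial sums of $\Phi$ and $\Psi$ differ by a bounded
amount.

Let $\Sigma=\int\Psi\Psi^T\,d\mu$. If $\Sigma u=0$ then
$\langle u,\Psi\rangle=0$ a.e., so $\Psi$ takes its values in the range of
$\Sigma$. There is nothing to prove if $\Sigma=0$. Otherwise, restrict to the
range and choose linear coordinates in which $\Sigma=I$. Lemma~\ref{lem-char}
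and Theorem~\ref{thm-ASIP} now give the result for $\nu=\mu$.

In general let $d\nu=\rho\,d\mu$. Then $F^J_*\nu$ has density $L^J\rho$, which
tends to $1$ in $L^1$ by~\eqref{eq-gap} and the density of Lipschitz functions.
Hence Lemma~\ref{lem-couple} applies to the laws of $(\Phi\circ F^n)_{n\ge0}$
under $\nu$ and under $\mu$. In the resulting coupling, the two sequences of
partial sums differ by $O(1)$ a.e.
\end{proof}

\section{Applications to nonuniformly hyperbolic systems}\label{sec-app}

\subsection{Change of time}

\begin{lemma}\label{lem-time}
Suppose that $A_k=W(k)+O(k^\gamma)$ a.e., where $\gamma>\frac14$. Let
$0=r_0<r_1<\cdots$ be random times with $r_k=ck+O(k^{1/2}\log k)$ a.e., where
$c>0$ is constant. Define $k(t)$ by $r_{k(t)}\le t<r_{k(t)+1}$. Then
$A_{k(t)}=W(t/c)+O(t^\gamma)$ a.e.
\end{lemma}

\begin{proof}
We have $k(t)=t/c+O(t^{1/2}\log t)$, so
$|W(k(t))-W(t/c)|\ll t^{1/4}(\log t)^{3/2}$ by~\eqref{eq-BM}.
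\end{proof}

Note that $W(t/c)$ is again a Brownian motion. Also, by~\eqref{eq-BM}, the
hypothesis on $r_k$ holds as soon as $r_k-ck$ satisfies an ASIP with exponent
at most $\frac12$.

\subsection{Nonuniformly hyperbolic systems}\label{sec-NUH}

We list the properties of Young's structure that are used. Let $f$ be a map of
a bounded metric space $M$. Let $\Lambda\subset M$ have an at most countable
partition $\{\Lambda_j\}$, and let $R:\Lambda\to\Z^+$ be constant on each
$\Lambda_j$, with $F=f^R$ mapping $\Lambda$ to itself. Write $s$ for the
separation time of $F$, and put $r_k=\sum_{n<k}R\circ F^n$. All sets and maps
are measurable.

\begin{itemize}
\item[(H1)] Each $\Lambda_j$ is partitioned into stable disks, and $F$ maps
stable disks into stable disks. There is a set $W^u\subset\Lambda$ that meets
the disk through each $x\in\Lambda$ in a single point $\bar x$. Define the
quotient map $\bar F:W^u\to W^u$ by $\bar Fx=\overline{Fx}$.

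\item[(H2)] There are $C>0$ and $\alpha\in(0,1)$ such that
\begin{itemize}
\item[(i)] $\dist(f^nx,f^n\bar x)\le C\alpha^n$ for $x\in\Lambda$ and $n\ge0$;
\item[(ii)] $\dist(f^nx,f^ny)\le C\alpha^{s(x,y)-k}$ for $x,y\in W^u$,
$0\le k<s(x,y)$ and $0\le n<r_{k+1}(x)$.
\end{itemize}

\item[(H3)] $F$ preserves a probability measure $\mu$ with
$\bar R=\int R\,d\mu<\infty$. The map $\bar F$ is Gibbs-Markov for the partition
$\{\Lambda_j\cap W^u\}$ and the image $\bar\mu$ of $\mu$ under
$x\mapsto\bar x$. Give the tower $\Delta=\{(x,\ell):0\le\ell<R(x)\}$ the measure
$\hat m=(\mu\times\text{counting})/\bar R$. Then $m=\pi_*\hat m$, where
$\pi(x,\ell)=f^\ell x$.
\end{itemize}

These correspond to conditions (A1)--(A4) of~\cite{MN}. There (H2)(ii) is
displayed only for $k=0$; the full statement is Young's backward contraction
along unstable disks~\cite[(P4)]{Young98}. The nonuniformly expanding maps
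of~\cite{MN} are included, with the stable disks taken to be points.

Let $\phi$ be H\"older with exponent $\eta$, and define the induced observable
$\Phi(x)=\sum_{\ell<R(x)}\phi(f^\ell x)$ on $\Lambda$.

\begin{prop}\label{prop-Sinai}
Suppose that $R\in L^p$. For $\theta$ close enough to $1$, there are a bounded
function $\chi$ on $\Lambda$ and a function $\bar\Phi\in\cB^p$ on $W^u$ such that
$\Phi(x)=\bar\Phi(\bar x)+\chi(x)-\chi(Fx)$.
\end{prop}

\begin{proof}
Let $\chi(x)=\sum_{n\ge0}\bigl(\phi(f^nx)-\phi(f^n\bar x)\bigr)$, which is
bounded by (H2)(i). Since $Fx$ and $F\bar x$ lie in the same stable disk,
\[
\chi(x)=\Phi(x)-\Phi(\bar x)+\chi(Fx)-\chi(F\bar x).
\]
So the identity holds with $\bar\Phi=\Phi+\chi\circ F$ on $W^u$, and
$|\bar\Phi|\ll R$.

Let $x,y$ be distinct points of $\Lambda_j\cap W^u$. Write $R=R(x)$,
$s=s(x,y)\ge1$ and $k=\lfloor s/2\rfloor$. By (H2)(i),
\[
\bar\Phi(x)=\sum_{n<R+k}\phi(f^nx)-\sum_{n<k}\phi(f^n\bar Fx)+O(\alpha^{\eta k}),
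\]
and likewise for $y$. Now $R+k\le r_{k+1}(x)$, $k\le r_k(\bar Fx)$ and
$s(\bar Fx,\bar Fy)=s-1$. So by (H2)(ii), each term in the two sums changes by
$O(\alpha^{\eta(s-k)})$ when $x$ is replaced by $y$. For
$\theta>\alpha^{\eta/2}$ this gives
\[
|\bar\Phi(x)-\bar\Phi(y)|\ll(R+s)\alpha^{\eta s/2}\ll R\theta^s.
\]
Thus $\|\bar\Phi\|_a\ll R|_a$ for every partition element $a$, and
$\bar\Phi\in\cB^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-NUH}]
Let the initial measure be $\rho\,dm$. Choose $(x,\ell)\in\Delta$ according to
$(\rho\circ\pi)\,d\hat m$. Then $f^\ell x$ has law $\rho\,dm$, and the law of
$\bar x$ is absolutely continuous with respect to $\bar\mu$.

We have $\int\bar\Phi\,d\bar\mu=\int\Phi\,d\mu=\bar R\int\phi\,dm=0$. So
Theorem~\ref{thm-GM} applies to $\bar\Phi$, and it also applies to $R-\bar R$.
This verifies the hypotheses of Lemma~\ref{lem-time} for
$A_k=\sum_{n<k}\bar\Phi(\bar F^n\bar x)$ and $r_k=r_k(x)$. Hence
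\[
A_{k(N)}=W(N/\bar R)+O(N^{\beta+\epsilon})\enspace\text{a.e.}
\]
By Proposition~\ref{prop-Sinai},
\[
|S_N(f^\ell x)-A_{k(N)}|\le2|\chi|_\infty+\bigl(2\ell+R(F^{k(N)}x)\bigr)|\phi|_\infty.
\]
Since $R\in L^p$, we have $\sum_k\mu(R\circ F^k>k^{1/p})<\infty$. As
$k(N)\le N$, the right-hand side is $O(N^{1/p})$ a.e.
\end{proof}

\subsection{Flows, Axiom~A systems and Lorentz gases}

\begin{proof}[Proof of Corollary~\ref{cor-flow}]
Let $r$ be the roof function, with mean $\bar r$. The function
$\phi(z)=\int_0^{r(z)}\psi(z,u)\,du$ is H\"older with mean zero. Under the
invariant measure of the flow, the base point $z$ has law $(r/\bar r)\,dm$.
Apply Theorem~\ref{thm-NUH} under this law to $\phi$ and to $r-\bar r$. Then
Lemma~\ref{lem-time} applies to $A_k=\sum_{n<k}\phi(f^nz)$ and the times
$\sum_{n<k}r(f^nz)$. Finally, $\int_0^T\psi\circ f_t\,dt=A_{k(T)}+O(1)$ because
$r$ and $\psi$ are bounded.
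\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
By~\cite{Bowen}, the system is a H\"older factor of a transitive two-sided
subshift of finite type with a Gibbs measure, so it suffices to treat the
subshift. Let $\Lambda$ be a one-symbol cylinder and $R$ the first return time,
which has exponential tails. Take the stable disks to be the sets of sequences
with a common future, and $W^u$ to be the set of sequences with one fixed past.
Then (H1)--(H3) hold after discarding the sequences that return only finitely
often, and Theorem~\ref{thm-NUH} applies for every $p$.

In the flow case, the system is a H\"older factor of a suspension over such a
subshift with H\"older roof function~\cite{BR}, and Corollary~\ref{cor-flow}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lorentz}]
Modulo the lattice, the flow is a suspension over the collision map. This map
satisfies (H1)--(H3) with exponential tails~\cite[Section~8]{Young98}. The time
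and the displacement between collisions are bounded, and are H\"older on each
domain of continuity of the map. That is enough, since H\"older continuity was
used only for the pairs of points in (H2), and each such pair lies in one
domain. The velocity has mean zero and its integral is $q(T)-q(0)$, so the proof
of Corollary~\ref{cor-flow} gives the ASIP. The covariance of $W$ is then the
covariance in the central limit theorem for $q(T)$, which is nonsingular
by~\cite{BS}.
\end{proof}

\appendix

\section{The exponent $\frac14$}\label{sec-quarter}

Nothing above depends on this appendix. We match the third moments of the
blocks by a quadratic perturbation of the Gaussian vectors. This is the
Cornish-Fisher correction, used for multidimensional couplings by
Davie~\cite{Davie}.

\begin{thm}
Theorems~\ref{thm-A}, \ref{thm-NUH}, \ref{thm-lorentz} and~\ref{thm-GM} and
Corollary~\ref{cor-flow} hold with $\frac14$ in place of $\frac13$.
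\end{thm}

\begin{proof}
Lemma~\ref{lem-time} allows any exponent above $\frac14$. So it suffices to
obtain the conclusion of Theorem~\ref{thm-ASIP} for $X_n=\Psi\circ F^n$ as in
Lemma~\ref{lem-char}, but with $3<p\le4$.

\smallskip\noindent\emph{The characteristic function.}
Keep the notation $\psi$, $h$ and $L_t$ from Lemma~\ref{lem-char}. Let
$w=\psi^3+3\psi h$. This lies in $\cB^1$ and is homogeneous cubic in $t$. Thus
$\|\Gamma w\|\ll|t|^3$, and $\int w\,d\mu=K(t,t,t)$ for a real symmetric
trilinear form $K$. Now take
\[
v=1-\tfrac12h-\tfrac i6\Gamma w,\qquad
\lambda=\exp\bigl(-\tfrac12|t|^2-\tfrac i6K(t,t,t)\bigr).
\]
For $|t|\le1$,
\[
e^{i\psi}v=1+i\psi-\tfrac12(\psi^2+h)-\tfrac i6(w+\Gamma w)
+O\bigl(|t|^p(1+|\Psi|^p)\bigr).
\]
By~\eqref{eq-Gamma}, $L_tv=\lambda v+O(|t|^p)$. As before, this gives
\eqref{eq-CLT} with $\lambda^b$ in place of $e^{-b|t|^2/2}$. Hence the
conditional characteristic function of $b_j^{-1/2}B_j$ given $\cF_{n_j}$ is
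\begin{equation}\label{eq-Edge}
e^{-|u|^2/2}\bigl(1-\tfrac i6b_j^{-1/2}K(u,u,u)\bigr)
+O\bigl(b_j^{1-p/2}(1+|u|^6)\bigr).
\end{equation}

\smallskip\noindent\emph{The comparison blocks.}
Write $Z_j=Z_j'+Z_j''$ as the sum of the increments over the two halves of the
block, and let $\zeta_j=(2/b_j)^{1/2}Z_j''\sim N(0,I)$. Define independent,
identically distributed, mean zero vectors $D_j$ by
\[
\langle u,D_j\rangle=\tfrac13\bigl(K(u,\zeta_j,\zeta_j)-EK(u,\zeta_j,\zeta_j)\bigr).
\]
Differentiating the Gaussian characteristic function twice gives
\[
E\bigl(e^{i\langle u,\zeta_j\rangle/\sqrt2}\langle u,D_j\rangle\bigr)
=-\tfrac16K(u,u,u)e^{-|u|^2/4}.
\]
Expanding $\exp(ib_j^{-1/2}\langle u,D_j\rangle)$ to first order, with mean
error $O(|u|^2/b_j)$, we see that the characteristic function of
$b_j^{-1/2}(Z_j+D_j)$ also has the form~\eqref{eq-Edge}.

\smallskip\noindent\emph{The coupling.}
Repeat Section~\ref{sec-ASIP} with $Z_j+D_j$ in place of $Z_j$, and with $G_j$
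divided by $\sqrt2$, so that it has the law of $Z_j'$.

Lemma~\ref{lem-one} holds with $V\sim N(0,\frac14b_{j-1}I)$. Indeed,
\eqref{eq-Edge} gives $|\rho-\rho'|\ll b_j^{1-p/2}$. The density $\rho'$ is no
longer Gaussian, but each of its moments is bounded uniformly in $j$, so
$\int(\rho')^{1-\kappa}\ll1$ by H\"older's inequality. Lemma~\ref{lem-osc} is
unchanged. In Proposition~\ref{prop-swap}, define $U$, $V$ and $\cG$ using
$Z_j'$ in place of $Z_j$, and add $Z_j''$ ($j<k$) to the generators of $\cG$.
The rest of that proof is the same.

The final summation has one extra term, $\sum_{j\le J}D_j$. By the law of the
iterated logarithm it is $O(J^{1/2}\log J)$ a.e. Since $Q>2/(p-2)\ge1$, this is
absorbed in the error $O(b_{J+1}^{1/2}\log N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of
stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.}
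\textbf{1} (2001) 193--237.

\bibitem{BP} I.~Berkes and W.~Philipp. Approximation theorems for independent
and weakly dependent random vectors. \emph{Ann. Probab.} \textbf{7} (1979) 29--54.

\bibitem{Bowen} R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of
Anosov Diffeomorphisms}. Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem{BR} R.~Bowen and D.~Ruelle. The ergodic theory of Axiom~A flows.
\emph{Invent. Math.} \textbf{29} (1975) 181--202.

\bibitem{BS} L.~A. Bunimovich and Ya.~G. Sinai. Statistical properties of
Lorentz gas with periodic configuration of scatterers. \emph{Comm. Math. Phys.}
\textbf{78} (1981) 479--497.

\bibitem{CDKM} C.~Cuny, J.~Dedecker, A.~Korepanov and F.~Merlev\`ede. Rates in
almost sure invariance principle for nonuniformly hyperbolic maps.
arXiv:2307.12714.

\bibitem{CDM} C.~Cuny, J.~Dedecker and F.~Merlev\`ede. Rates of convergence in
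invariance principles for random walks on linear groups via martingale methods.
\emph{Trans. Amer. Math. Soc.} \textbf{374} (2021) 137--174.

\bibitem{Davie} A.~M. Davie. Polynomial perturbations of normal distributions.
Preprint, University of Edinburgh, 2017.

\bibitem{FMT} M.~Field, I.~Melbourne and A.~T\"or\"ok. Decay of correlations,
central limit theorems and approximation by Brownian motion for compact Lie
group extensions. \emph{Ergodic Theory Dynam. Systems} \textbf{23} (2003) 87--110.

\bibitem{Goldstein} S.~Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw.
Gebiete} \textbf{46} (1979) 193--204.

\bibitem{Gordin} M.~I. Gordin. The central limit theorem for stationary
processes. \emph{Soviet Math. Dokl.} \textbf{10} (1969) 1174--1176.

\bibitem{Gouezel} S.~Gou\"ezel. Almost sure invariance principle for dynamical
systems by spectral methods. \emph{Ann. Probab.} \textbf{38} (2010) 1639--1671.

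\bibitem{Korepanov} A.~Korepanov. Equidistribution for nonuniformly expanding
dynamical systems, and application to the almost sure invariance principle.
\emph{Comm. Math. Phys.} \textbf{359} (2018) 1123--1138.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Martingale-coboundary
decomposition for families of dynamical systems. \emph{Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} \textbf{35} (2018) 859--885.

\bibitem{LiWu} X.~Li and W.~B. Wu. Sharp dependence conditions for
Koml\'os-Major-Tusn\'ady approximation of stationary processes. arXiv:2612.25775.

\bibitem{MN05} I.~Melbourne and M.~Nicol. Almost sure invariance principle for
nonuniformly hyperbolic systems. \emph{Comm. Math. Phys.} \textbf{260} (2005)
131--146.

\bibitem{MN} I.~Melbourne and M.~Nicol. A vector-valued almost sure invariance
principle for hyperbolic dynamical systems. \emph{Ann. Probab.} \textbf{37}
(2009) 478--505. We refer to the arXiv version of June 2006.

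\bibitem{MT} I.~Melbourne and A.~T\"or\"ok. Statistical limit theorems for
suspension flows. \emph{Israel J. Math.} \textbf{144} (2004) 191--209.

\bibitem{Sakhanenko} A.~I. Sakhanenko. Simple method of obtaining estimates in
the invariance principle. In \emph{Probability Theory and Mathematical
Statistics}, Lecture Notes in Math. \textbf{1299}, Springer, 1988.

\bibitem{Sinai} Ya.~G. Sinai. Gibbs measures in ergodic theory. \emph{Russian
Math. Surveys} \textbf{27} (1972) 21--69.

\bibitem{Young98} L.-S. Young. Statistical properties of dynamical systems with
some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

\bibitem{Young99} L.-S. Young. Recurrence times and rates of mixing.
\emph{Israel J. Math.} \textbf{110} (1999) 153--188.

\end{thebibliography}

\end{document}
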